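\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\hO}{\widehat{\cO}}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\hZ}{\widehat{Z}}
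\newcommand{\hTheta}{\widehat{\Theta}}
\newcommand{\Est}{E_{\mathrm{st}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{Mirror partners of non-special nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Ruan and Wen proposed a mirror symmetry, measured by stringy $E$-functions, between special nilpotent orbits of $Sp_{2n}$ and $SO_{2n+1}$. They left open what should happen for non-special orbits. We answer this for a class of orbits in types $B$ and $C$ which we call antispecial. It contains every metaplectic special orbit, and every non-special orbit in rank at most $6$. The mirror partner is a cover of a conjugacy class in the dual group whose semisimple part is in general nontrivial. We show that the stringy $E$-functions are computed by local integrals which do not depend on the characteristic, and then compare these integrals in characteristic $2$, by means of the exotic nilpotent cone.
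\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the complex groups $SO_{2n+1}$ and $Sp_{2n}$, and let $G^\vee$ be the other. For a finite equivariant cover $\hO$ of a nilpotent orbit or a conjugacy class, put $X(\hO)=\Spec\C[\hO]$. For the orbit itself this is the normalization of its closure. These varieties have Gorenstein canonical singularities, so they have stringy $E$-functions $\Est$ in the sense of Batyrev \cite{batyrev}. Two of them are said to form a \emph{mirror pair} if their stringy $E$-functions agree.

The Springer correspondence matches the special orbits of $G$ with those of $G^\vee$, and Lusztig \cite{lusztig} showed that matching special pieces have the same number of points over finite fields. Starting from this, Fu, Ruan and Wen \cite{frw} looked for mirror pairs among covers of matching special orbits. They found such pairs for Richardson orbits and made a conjecture for all special orbits. Wang, Wen and Wen \cite{www} globalized the Richardson case to Hitchin systems. A non-special orbit has no Springer dual, and it is pointed out in \cite[\S1.1]{frw} that no formulation of mirror symmetry was known beyond special orbits. That question is our subject.

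The smallest example suggests where to look. The closure of the minimal orbit of $\fsp_{2n}$ is $\C^{2n}/\{\pm1\}$, with stringy $E$-function $q^{2n}+q^n$. This is also the $E$-polynomial of $SO_{2n+1}/SO_{2n}$, the double cover of a \emph{semisimple} class in the dual group.

Our main result, Theorem \ref{thm:main}, attaches a mirror partner of this kind to every \emph{antispecial} orbit of type $B$ or $C$. The class of antispecial orbits is defined by a parity condition on columns. It contains all metaplectic special orbits of $\fsp_{2n}$, all non-special orbits whose Jordan blocks have size at most $3$, and all non-special orbits of $\fsp_{2n}$ for $n\leq6$ and of $\fso_{2n+1}$ for $n\leq7$. It contains infinitely many rigid orbits, for which there is no crepant resolution and $\Est$ need not be a polynomial. It does not contain all non-special orbits; the remaining ones are discussed at the end of the paper, and we do not settle the question for them.

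The idea that rigid unipotent classes should be dual to classes with nontrivial semisimple part is due to Gukov and Witten \cite{gw}, in the context of surface operators. Rules for matching the partitions, of which ours are instances, were proposed on physical grounds by Wyllard \cite{wyllard}. Similar combinatorics governs the endoscopic transfer of nilpotent orbital integrals \cite{assem,waldspurger}. We use neither that theory nor the fundamental lemma.

Our method is that of Achar, Henderson and Sommers \cite{ahs}. They reproved Lusztig's equality by observing that the point counts are polynomials independent of the characteristic, and that in characteristic $2$ both nilpotent cones can be compared with Kato's exotic nilpotent cone. We carry this strategy from finite fields to local fields.

In Section 2 we define the partners and state the theorem. In Section 3 we express the stringy $E$-functions through integrals of nested minors of a form over a local field.

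In Section 4 we prove that these integrals are given by the same rational function of $q$ in all characteristics, including $2$. In particular, $\Est(X(\cO))$ is a rational function of $q$ for every nilpotent orbit $\cO$ of type $B$ or $C$.

In Section 5 we work over $\F_q((t))$ with $q$ even. There Kato's splitting of $\fsp_{2n}$ turns the symplectic integral into an integral over an exotic orbit. A Gauss integral does the same for the orthogonal one, and the two results are the same integral written in two charts.

In Section 6 we deduce the general case by following the effect of adding rows and columns to a partition.

\section{Combinatorics of columns}

For a partition $\lambda$, let $c_1\geq c_2\geq\cdots$ be the lengths of its columns. Let $m_i=c_i-c_{i+1}$ be the multiplicity of the part $i$, and put
\[
d_i=m_{i+1}+m_{i+3}+m_{i+5}+\cdots\qquad(i\geq0).
\]
Then $c_i=d_{i-1}+d_i$ and $m_i=d_{i-1}-d_{i+1}$. If $\lambda$ is the Jordan type of a nilpotent element, $d_i$ is the dimension of the pieces $V_{\pm i}$ of a Jacobson--Morozov grading.

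We call an index $i$ \emph{paired} if $m_i$ is required to be even. Thus the odd indices are paired in the symplectic case, and the even indices in the orthogonal case. By \cite[Corollary 6.1.4]{cm}, the centralizer of an element of $\cO_\lambda$ has dimension
\begin{equation}\label{eqn:dim}
\sum_{i\text{ paired}}\binom{c_i+1}{2}+\sum_{i\text{ unpaired}}\binom{c_i}{2}.
\end{equation}

We say that $\lambda$ is \emph{reduced} if its nonzero columns have distinct lengths. Deleting pairs of equal columns from any $\lambda$ leaves a reduced partition of the same type, the \emph{core} of $\lambda$. An orbit is special exactly when the columns of its core are all odd (type $B$) or all even (type $C$). An orbit of type $C$ is metaplectic special when they are all odd.

\begin{defn}
Let the core of $\lambda$ have columns $c_1>\cdots>c_N>0$. We call $\lambda$ \emph{antispecial} if
\begin{itemize}
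\item in type $B$, the columns $c_2,\dots,c_N$ are even;
\item in type $C$, the columns $c_1,\dots,c_{2r}$ are odd, where $r=\lfloor N/2\rfloor$.
\end{itemize}
\end{defn}

Note that $c_1$ is always odd in type $B$, and $c_{2r+1}$ is always even in type $C$.

\begin{defn}\label{defn:partner}
Let $\lambda$ be reduced and antispecial.
\begin{enumerate}
\item In type $C$, put $2a=c_{2r+1}$, and let $\lambda'$ be the orthogonal partition with columns
\begin{equation}\label{eqn:prime}
(c_1+1,\ c_2-1,\ \dots,\ c_{2r-1}+1,\ c_{2r}-1).
\end{equation}
Let $g\in SO_{2n+1}$ be the identity on a nondegenerate subspace of dimension $2a+1$ and $-u$ on its complement, where $u$ is unipotent of type $\lambda'$. Let $\hC_\lambda=SO_{2n+1}/Z(g)^\circ$. This is a cover of degree $2^r$ of the class of $g$.
\item In type $B$, put $2a=c_1-1$, and let $\lambda'$ be the symplectic partition with columns $(c_2,c_3,\dots)$. Let $g\in Sp_{2n}$ be the identity on a nondegenerate subspace of dimension $2a$ and $-u$ on its complement, where $u$ is unipotent of type $\lambda'$. Let $\hC_\lambda$ be the class of $g$ itself.
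\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $\lambda$ be an antispecial partition of type $B_n$ or $C_n$.
\begin{enumerate}
\item If $\lambda$ is reduced, then $\Est(X(\cO_\lambda))=\Est(X(\hC_\lambda))$.
\item In general, there is a finite equivariant cover $\hC_\lambda$ of a conjugacy class of $G^\vee$ for which the same equality holds. It is obtained from the partner of the core by parabolic induction inside the $1$-eigenspace of $g$.
\end{enumerate}
\end{thm}

When a stringy $E$-function depends only on the product of its two variables, we write $q$ for that product.

\begin{exam}
The rigid orbit $(2^31^2)$ of $\fsp_8$ has columns $(5,3)$. So $a=0$, and $\lambda'=(2^21^4)$ is the minimal orbit of $\fso_8$. Both sides of Theorem \ref{thm:main}(1) equal
\[
q^9\,\frac{(q^4-1)(q^6-1)(q^8-1)}{(q^2-1)^2(q^5-1)}.
\]
The minimal orbit $(2^21^3)$ of $\fso_7$ has columns $(5,2)$. Its partner is the semisimple class $Sp_6/(Sp_4\times Sp_2)$, and both sides equal $q^8+q^6+q^4$.
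\end{exam}

It is convenient to normalize. For $m\geq0$ and $e\in\Z$ put
\[
[m]=\prod_{k=1}^m(1-q^{-k}),\qquad
[m]_e=\prod_{\substack{1\leq k\leq m\\k\equiv e\ (\mathrm{mod}\ 2)}}(1-q^{-k}),
\]
so that $[m]=[m]_0[m]_1$. For a split connected reductive group $H$, put $[H]=q^{-\dim H}|H(\F_q)|$. Thus $[GL_m]=[m]$ and $[Sp_{2m}]=[SO_{2m+1}]=[2m]_0$. For an $H$-variety $X$ as above, put
\[
\Theta_H(X)=q^{-\dim X}\Est(X)/[H].
\]

\begin{lem}\label{lem:induction}
Let $H\subseteq G$ be connected reductive groups, and let $X=X(\hO)$ for an equivariant cover $\hO$ of a nilpotent orbit of $H$.
\begin{enumerate}
\item $\Theta_G(G\times^HX)=\Theta_H(X)$.
\item Suppose that $H$ is a Levi factor of a parabolic subgroup $P$ with nilradical $\fu$. Then $\Theta_G(X')=\Theta_H(X)$, where $X'$ is the affinization of $G\times^P(X\times\fu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use an equivariant log resolution of $X$. For each of its strata $Y$, Lang's theorem gives $|(G\times^HY)(\F_q)|=|Y(\F_q)||G(\F_q)|/|H(\F_q)|$. By \cite{katz}, equalities of point counts in all large characteristics imply equalities of $E$-polynomials. This proves (1).

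In (2), $X'$ is the affinization of a cover of the induced orbit, and $G\times^P(X\times\fu)\to X'$ is proper, birational and crepant \cite[Chapter 2]{lmm}. Hence $\Est(X')=E(G/P)\,q^{\dim\fu}\,\Est(X)$.
\end{proof}

Write $\Theta(\lambda)=\Theta_G(X(\cO_\lambda))$. For an orthogonal partition $\lambda'$ of $2b$, let $\hO_{\lambda'}$ be the universal $SO_{2b}$-equivariant cover of $\cO_{\lambda'}$, and write $\hTheta(\lambda')=\Theta_{SO_{2b}}(X(\hO_{\lambda'}))$.

In Definition \ref{defn:partner}, $X(\hC_\lambda)$ is $G^\vee\times^HX(\hO_{\lambda'})$ in type $C$ and $G^\vee\times^HX(\cO_{\lambda'})$ in type $B$. Here $H$ is the connected centralizer of the semisimple part of $g$. By \eqref{eqn:dim}, $\dim\hC_\lambda=\dim\cO_\lambda$. So Theorem \ref{thm:main}(1) is equivalent to
\begin{equation}\label{eqn:goal}
\Theta(\lambda)=\frac{\hTheta(\lambda')}{[2a]_0}\quad(\text{type }C),\qquad
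\Theta(\lambda)=\frac{\Theta(\lambda')}{[2a]_0}\quad(\text{type }B).
\end{equation}

Part (2) follows from part (1). Suppose that $\lambda$ is obtained from its core by inserting pairs of columns of lengths $k_1,\dots,k_l$. Then $\cO_\lambda$ is birationally induced from the core, through a Levi subgroup with factors $GL_{k_1},\dots,GL_{k_l}$ \cite[\S1]{namikawa}. Enlarge the $1$-eigenspace of $g$ by $2\sum k_j$ dimensions. On it, take the cover induced from the zero orbit of the Levi subgroup with the same general linear factors. By Lemma \ref{lem:induction}, both normalized functions are divided by $\prod[k_j]$. Since induction preserves the dimension of centralizers, the two dimensions remain equal.

\section{Stringy $E$-functions as local integrals}

Let $F$ be a non-archimedean local field with integers $\fo$, uniformizer $t$ and residue field $\F_q$. Haar measures give $\fo^N$ volume $1$. We consider forms of three kinds: symmetric bilinear, alternating, and quadratic. The Gram matrix of a quadratic form is that of its polar form. For a form $f$ on $F^N$, let $\|f\|_k$ be the square root of the absolute value of the leading $k\times k$ minor of its Gram matrix.

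A nondegenerate quadratic form of even dimension has a discriminant algebra, an \'etale quadratic $F$-algebra. It is given by the signed determinant if $2\neq0$, and by the Arf invariant if $2=0$. We call the form \emph{neutral} if this algebra is $F\times F$. Equivalently, its two families of maximal singular subspaces are each defined over $F$.

Let $\lambda$ be symplectic or orthogonal, and put $L_i=\fo^{d_i}$. In the symplectic case we consider alternating forms on $L_0$ and symmetric forms on $L_1$. In the orthogonal case the kinds are interchanged. Define
\[
Z_0(\lambda)=\int_{f\text{ unimodular on }L_0}\ \prod_{i\geq2\text{ even}}\|f\|_{d_i}^{m_i}\,df,\qquad
Z_1(\lambda)=\int_{f\text{ integral on }L_1}\ \prod_{i\text{ odd}}\|f\|_{d_i}^{m_i}\,df.
\]

Call an orthogonal partition \emph{$r$-admissible} if all its multiplicities are even, all its parts are at most $2r$, and $1,3,\dots,2r-1$ all occur as parts. For such a partition with $r\geq1$, define $\hZ_0$ to be $2^r$ times the integral with the same integrand as $Z_0$, taken over the unimodular \emph{quadratic} forms on $L_0$ whose restrictions to the first $d_0,d_2,\dots,d_{2r-2}$ coordinates are all neutral. Finally, put
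\begin{equation}\label{eqn:T}
T(\lambda)=\prod_{i\geq1}\left(\frac1{[c_i-c_{i+1}]}\prod_{k\geq1}\frac{[c_i-c_{i+2k}]}{[c_i-c_{i+2k+1}]}\right).
\end{equation}

\begin{lem}\label{lem:chain}
Let $f_0$ and $f_1$ be random forms on $L_0$ and $L_1$, with laws invariant under $GL(L_0)$ and $GL(L_1)$. Let $L_i\to L_{i-2}$ \textup{(}$i\geq2$\textup{)} be Haar-random maps, and assume all these data independent. Let $f_i$ be the pullback of $f_0$ or $f_1$ to $L_i$. Then the mean of $\prod_{i\geq1}\|f_i\|_{d_i}^{m_i}$ equals
\[
T(\lambda)\prod_{i\geq0}[d_i]
\]
times the mean of $\prod_{i\geq2\text{ even}}\|f_0\|_{d_i}^{m_i}\prod_{i\text{ odd}}\|f_1\|_{d_i}^{m_i}$.

The same holds if neutrality of certain $f_i$ is imposed in the first mean, and neutrality of the corresponding restrictions of $f_0$ in the second.
\end{lem}

\begin{proof}
Write the map $L_i\to L_{i-2}$ as an element of $GL(L_{i-2})$ times an upper triangular matrix $b_i$. The absolute values of the diagonal entries $b_{i,jj}$ are independent, and $|b_{i,jj}|$ is distributed as the norm of a random vector in $\fo^{d_{i-2}-j+1}$. Starting from the largest $i$, absorb the first factor into the next map, and eventually into $f_0$ or $f_1$. We may therefore assume that all the maps are triangular.

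Suppose that $d_{l+2}<j\leq d_l$, where $l\geq i$ and $l\equiv i$ modulo $2$. Then $|b_{i,jj}|$ occurs in the integrand with exponent $m_i+m_{i+2}+\cdots+m_l=d_{i-1}-d_{l+1}$. The mean of the $s$th power of the norm on $\fo^k$ is $(1-q^{-k})/(1-q^{-k-s})$. So the $i$th map contributes
\[
\frac{[d_{i-2}]}{[m_{i-1}]}\prod_{l=i,i+2,\dots}\frac{[c_{i-1}-c_{l+1}]}{[c_{i-1}-c_{l+2}]},
\]
and the product over $i\geq2$ is as stated.
\end{proof}

We also need the following standard construction, which underlies Ranga Rao's formula \cite{rao}. Let $G$ be split, $P$ a parabolic subgroup with nilradical $\fu$, and $R$ a $P$-module, all defined over $\fo$. We write characters additively. If $\varphi$ is a polynomial on $R$ which is semi-invariant with character $\det\fu-\det R$, then $\varphi\,dr$ defines a $G$-invariant top form $\omega$ on $G\times^PR$. Since $G(F)=G(\fo)P(F)$, any $G(\fo)$-invariant function $h\geq0$ satisfies
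\begin{equation}\label{eqn:rao}
\int_{(G\times^PR)(F)}h\,|\omega|=\vol(G/P)\int_{R(F)}h\,|\varphi|\,dr,\qquad \vol(G/P)=\frac{[G]}{[L]},
\end{equation}
where $L$ is a Levi factor of $P$.

Theorem \ref{thm:uniform} below shows that $Z_0$, $\hZ_0$ and $Z_1$ are rational functions of $q$. Granting this, we have the following.

\begin{prop}\label{prop:integral}
If $\lambda$ has type $B$ or $C$, then $\Theta(\lambda)=T(\lambda)Z_0(\lambda)Z_1(\lambda)$. If $\lambda'$ is $r$-admissible with $r\geq1$, then $\hTheta(\lambda')=T(\lambda')\hZ_0(\lambda')Z_1(\lambda')$.
\end{prop}

\begin{proof}
Let $X$ be the variety in question. The top power $\omega$ of the Kirillov form generates its canonical sheaf. Spread out $X$ and a log resolution of it over $\Z[1/M]$. Let $E_j$ be the exceptional divisors, $a_j$ their discrepancies, and $E_J^\circ$ the usual strata. For $F=\F_q((t))$ of large characteristic, change of variables gives
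\[
q^{\dim X}\int_{X(\fo)}|\omega|=\sum_J|E_J^\circ(\F_q)|\prod_{j\in J}\frac{q-1}{q^{a_j+1}-1}.
\]
If the left side is a fixed rational function of $q$, clear denominators and apply \cite{katz}. It follows that this rational function is $\Est(X)$. So it suffices to compute the integral.

Use the Jacobson--Morozov resolution $G\times^P\fg_{\geq2}$. The space $\fg_2$ consists of maps $V_{-i-2}\to V_{-i}$ for $i\geq0$, together with a form on $V_{-1}$. We have
\[
\det\fg_{>0}-\det\fg_{\geq2}=\det\fg_1=\sum_{i\geq1}m_i\det V_i.
\]
This is the character of $\varphi(e)=\prod_{i\geq1}\det(e^i\colon V_{-i}\to V_i)^{m_i/2}$, where the square root is a Pfaffian if $m_i$ is odd. An invariant top form on an orbit is unique up to a scalar, and the scalar is a unit in large characteristic. Hence \eqref{eqn:rao} applies, with $|\varphi|=\prod\|f_i\|_{d_i}^{m_i}$ in the notation of Lemma \ref{lem:chain}.

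Here $L=G_0\times\prod_{i\geq1}GL_{d_i}$, where $G_0$ is the connected isometry group of $V_0$. In types $B$ and $C$, the unimodular forms on $L_0$ are all similar, and they have volume $[d_0]/[G_0]$. The first formula now follows from Lemma \ref{lem:chain}.

For $\lambda'$, the relevant forms on $L_0$ are the neutral unimodular ones, which have volume $[d_0]/(2[G_0])$. The cover $\hO_{\lambda'}$ parametrizes the choices of a family of maximal singular subspaces in each of the spaces $e^kV_{-2k}\subset V_0$, for $1\leq k\leq r-1$. An $F$-point has $2^{r-1}$ rational lifts if these spaces are all neutral, and none otherwise. The lifts are integral on $X$ exactly when the point is, since $X$ is finite over the orbit closure. This gives the second formula.
\end{proof}

\section{Independence of the characteristic}

Fix a kind of form, an integer $N$, and a subset $K\subseteq\{1,\dots,N\}$. For alternating and quadratic forms, assume that $K$ consists of even numbers. For $k\in K$, let $\Delta_k$ be the leading Pfaffian of size $k$ in the alternating case, and the leading minor of size $k$ of the Gram matrix otherwise. Fix integers $s_k\geq0$ and put $\phi_k=|\Delta_k|^{s_k}$. In the quadratic case, redefine $\phi_k$ to be $0$ unless the restriction to $F^k$ is neutral. Let $\Phi=\prod_{k\in K}\phi_k$.

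Let $f_{ij}$ denote the coefficients of a form, indexed by $i\leq j$, or by $i<j$ in the alternating case. For $\ba\in\R^N$ define the lattice
\[
\cD(\ba)=\{f\mid\val(f_{ij})\geq a_i+a_j\text{ for all }i,j\}.
\]
For half-integral $\ba$, these are the lattices used to define the Gross--Keating invariant \cite{gk,ik}. The argument below is a version of the Harder--Narasimhan recursion.

We call a quantity depending on $F$ \emph{uniform} if there is a function in $\Q(q)$ which computes it for every $F$ with $q$ sufficiently large. There is no restriction on the characteristic of $F$ or of its residue field.

\begin{thm}\label{thm:uniform}
For every $\ba$, the integral $J(\ba)=\int_{\cD(\ba)}\Phi$ is uniform. If $N\in K$, so is the integral of $\Phi$ over the unimodular forms. In particular, $Z_0$, $\hZ_0$ and $Z_1$ are uniform.
\end{thm}

\begin{proof}
We use induction on $|K|$. If $K$ is empty, $J(\ba)$ is a power of $q$. Otherwise, integrating out the superfluous coefficients, we may assume that $N\in K$. Replace $|\Delta_N|^{s_N}$ by $y^{\val\Delta_N}$, where $0<y\leq1$, and write $J_y(\ba)$ for the resulting integral. Put $\delta=1$ in the alternating case and $\delta=2$ otherwise.

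\smallskip\noindent
\textbf{Step 1: linear conditions on the reduction.}
For $f\in\cD(\ba)$, define a form $\bar f$ on $W=\F_q^N$ as follows. Its $(i,j)$ coefficient is the residue of $t^{-a_i-a_j}f_{ij}$ if $a_i+a_j\in\Z$, and is $0$ otherwise. Grade $W$ by $\R/\Z$, giving the $i$th basis vector the degree $a_i$. Then $\bar f$ is the orthogonal sum of its restrictions to the spaces $W_\theta+W_{-\theta}$. Let $R(f)$ be the largest graded subspace which is orthogonal to $W$ and, in the quadratic case, totally singular.

Let $Y\subseteq Y'$ be graded subspaces which agree outside the degrees $0$ and $\frac12$. Consider the condition
\[
(Y,Y'):\qquad Y\subseteq R(f),\quad\text{and $\bar f$ vanishes on $Y'$}.
\]
Suppose first that $Y$ and $Y'$ are coordinate subspaces. Then this condition defines a sublattice $\cD(\ba')$. To obtain $\ba'$, add $3\epsilon$ to $a_i$ for the coordinates in $Y$, add $\epsilon$ for the other coordinates in $Y'$, and subtract $\epsilon$ for the rest, where $\epsilon>0$ is small.

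By the Bruhat decomposition, every pair $(Y,Y')$ is conjugate to a unique coordinate pair under the group of graded upper unitriangular matrices. The size of each orbit is a power of $q$, with exponent depending only on the coordinate pair. This group is generated by reductions of substitutions $e_j\mapsto e_j+ct^{a_j-a_i}e_i$, with $i<j$, $a_j-a_i\in\Z$ and $c\in\fo$. These substitutions preserve $\cD(\ba)$, the measure, and every $\phi_k$. Hence:

\smallskip\noindent
$(*)$\quad The integral of a product of some of the $\phi_k$ over the condition $(Y,Y')$, summed over all pairs of given graded dimensions, is a sum of integrals over lattices $\cD(\ba')$. The coefficients are powers of $q$, and neither they nor the $\ba'$ depend on $F$.
\smallskip

Let $\mu(Y)=\prod_\theta(-1)^{k_\theta}q^{\binom{k_\theta}{2}}$, where $k_\theta=\dim Y_\theta$. M\"obius inversion gives
\begin{equation}\label{eqn:mobius}
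1_{R(f)=0}=\sum_Y\mu(Y)\,1_{Y\subseteq R(f)}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: the part where $R(f)=0$.}
We claim that this part of $J_y(\ba)$ is a power of $y$ times a uniform quantity. For symmetric and alternating forms, $R(f)=0$ means that $\bar f$ is nondegenerate, so $\val\Delta_N=\delta\sum a_i$. The claim then follows from \eqref{eqn:mobius}, $(*)$ and the induction hypothesis.

Now let $f$ be quadratic, with $R(f)=0$. The pairing between $W_\theta$ and $W_{-\theta}$ is perfect if $2\theta\neq0$. As $N$ is even, $\dim W_0$ and $\dim W_{1/2}$ have the same parity. In a suitable graded basis, $\bar f$ is an orthogonal sum of planes with nondegenerate polar form, together with a line in each of $W_0$ and $W_{1/2}$ if the parity is odd. Lift the basis and split off the planes by Gram--Schmidt; this keeps $f$ in $\cD(\ba)$ and does not change $\bar f$. By Hensel's lemma, each plane has split or unramified discriminant algebra, according as its reduction is split or not.

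If the parity is odd, the remaining binary form is, after rescaling, an Eisenstein polynomial. So $f$ is not neutral. If the parity is even, then $\val\Delta_N=2\sum a_i$, and $f$ is neutral exactly when $\bar f|_{W_0}$ and $\bar f|_{W_{1/2}}$ are both split or both non-split.

For $\theta\in\{0,\frac12\}$, the indicator function of the event that $\bar f|_{W_\theta}$ is nondegenerate and split is
\[
\frac1{\ell(q)}\sum_{Y'}\ \sum_{Y\subseteq Y'}\mu(Y)\,1_{(Y,Y')}.
\]
Here $Y'$ runs over the half-dimensional subspaces of $W_\theta$, and $\ell(q)$ is the number of maximal singular subspaces of a split form on $W_\theta$. Indeed, if $Y'$ is totally singular, then $\bar f|_{W_\theta}$ is nondegenerate if and only if $Y'\cap R(f)=0$. The non-split indicator is the difference between the nondegenerate and split ones. Multiplying these expressions over all degrees, we obtain the claim from $(*)$ and induction.

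Taking $\ba=0$ proves the assertion about unimodular forms.

\smallskip\noindent
\textbf{Step 3: the recursion.}
By increasing the $a_i$ one at a time without changing $\cD(\ba)$, we may assume that every index $i$ occurs in some coefficient $f_{ij}$ or $f_{ji}$ with $a_i+a_j\in\Z$. Then each condition $Y\subseteq R(f)$ with $Y\neq0$ defines a proper sublattice. By \eqref{eqn:mobius} and $(*)$, $J_y(\ba)$ is the term of Step 2 plus a $\Z[q]$-linear combination of integrals $J_y(\ba')$ with $\cD(\ba')\subsetneq\cD(\ba)$.

For $\mathbf{b}\in\Z^N$, rescaling the basis shows that $J_y(\ba+\mathbf{b})$ is $J_y(\ba)$ times a power of $q$ times $y^{\delta\sum b_i}$. Modulo such translations there are only finitely many lattices $\cD(\ba)$. We therefore get a finite linear system, independent of $F$, with a matrix of the form $1-M(q,y)$.

A cycle in the graph of $M$ leads from some $\cD(\ba)$ to a translate $\cD(\ba+\mathbf{b})$ of strictly smaller volume. So $\sum b_i>0$, and the cycle contributes a positive power of $y$. Thus $\det(1-M)$ is a polynomial in $y$ with constant term $1$. It follows that, for large $q$, the integral $J_y(\ba)$ is given by a fixed element of $\Q(q,y)$.

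Write this element in lowest terms. Its denominator is not divisible by $y-q^{-s_N}$, because $J_y(\ba)$ is continuous on $0<y\leq1$. So we may substitute $y=q^{-s_N}$ when $q$ is large.
\end{proof}

\section{Comparing symplectic and orthogonal orbits in characteristic $2$}

In this section we prove the first identity of \eqref{eqn:goal} when $a=0$, for a slightly larger class of partitions.

\begin{thm}\label{thm:char2}
Let $\lambda$ be a symplectic partition of $2n$ with exactly $2r$ columns, all of odd length, such that $c_{2k}>c_{2k+1}$ for $k\leq r$. Define $\lambda'$ by \eqref{eqn:prime}. Then $\Theta(\lambda)=\hTheta(\lambda')$.
\end{thm}

We may assume $r\geq1$. The partition $\lambda'$ is $r$-admissible. Write it as $\kappa\cup\kappa$, and let $n_i$ be the multiplicity of $i$ in $\kappa$. The multiplicities of $\lambda$ are then
\[
m_{2j-1}=2n_{2j-1}-2\ \ (j\leq r),\qquad m_{2j}=2n_{2j}+2\ \ (j<r),\qquad m_{2r}=2n_{2r}+1.
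\]
By Proposition \ref{prop:integral} and Theorem \ref{thm:uniform}, it is enough to compare the two integrals over $F=\F_q((t))$ for $q$ a power of $2$. We fix such a field for the rest of the section.

\subsection{An exotic orbit and its two charts}

Let $V$ be a $2n$-dimensional symplectic space over $\F_2$, and let
\[
S=\{x\in\End(V)\mid\langle xy,y\rangle=0\text{ for all }y\}.
\]
Kato's exotic nilpotent cone consists of the pairs $(v,x)\in V\oplus S$ with $x$ nilpotent. We use two facts about it, over an algebraic closure.
\begin{itemize}
\item The $Sp(V)$-orbits $\Oo_{\mu;\nu}$ are indexed by the bipartitions of $n$. A pair $(v,x)$ lies in $\Oo_{\mu;\nu}$ if and only if $x$ has Jordan type $(\mu+\nu)\cup(\mu+\nu)$ and $v$ lies in the open orbit of $GL(V)^x$ on $\sum_ix^{\nu_i}\ker x^{\mu_i+\nu_i}$. See \cite{kato} and \cite[\S2.3, Theorem 3.3]{ahs}.
\item Suppose that $\mu_i\geq\nu_i-1$ and $\nu_i\geq\mu_{i+1}-1$ for all $i$. Form a partition from $(2\mu_1,2\nu_1,2\mu_2,\dots)$ by replacing each increasing pair of adjacent terms by two copies of its average. Let $P$ stabilize a self-dual filtration of $V$ with the Jacobson--Morozov dimensions of that partition. Then $Sp(V)\times^P(V_{\geq1}\oplus S_{\geq2})\to\overline{\Oo_{\mu;\nu}}$ is a resolution, and an isomorphism over $\Oo_{\mu;\nu}$ \cite[Theorem 5.7]{ahs}.
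\end{itemize}

Take $\mu_i=\lceil\kappa_i/2\rceil$ and $\nu_i=\lfloor\kappa_i/2\rfloor$, and put $\Oo=\Oo_{\mu;\nu}$. The partition in the second fact is then $\lambda$. We call the resulting description of $\Oo$ the \emph{$C$-chart}, and mark its filtration with a superscript $C$.

We need an explicit point of $\Oo$. Write
\[
V=\bigoplus_iM_i\otimes\F_2[x]/(x^i),
\]
where $M_i$ is symplectic of dimension $2n_i$, and $\langle mx^k,m'x^l\rangle=\langle m,m'\rangle\delta_{k+l,i-1}$ on the $i$th summand. Give $mx^k$ the degree $2k-i+1$. We call this the $D$-grading. Its filtration is the weight filtration of $x$, and $\sum x^{\nu_i}\ker x^{\kappa_i}=V^D_{\geq0}$.

For $1\leq j\leq r$, choose $e_j,f_j\in M_{2j-1}$ with $\langle e_j,f_j\rangle=1$, and put
\[
v_j=e_jx^{j-1},\qquad u_j=f_jx^{j-1},\qquad v=v_1+\cdots+v_r.
\]
Let $m\in M_i$ and $j=\lceil i/2\rceil$. There is an endomorphism commuting with $x$ which sends $e_j$ to $mx^{i-2j+1}$ and kills the other $e_{j'}$. It sends $v$ to $mx^{\lfloor i/2\rfloor}$. So $v$ generates $V^D_{\geq0}$ over the commutant of $x$, which shows that $(v,x)\in\Oo$.

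Now raise the degrees of all $e_jx^k$ by $1$, and lower those of all $f_jx^k$ by $1$, keeping the degrees on the orthogonal complement of these strings. The two strings for $j$ together have the degrees of Jordan blocks of sizes $2j$ and $2j-2$. So the new grading has the Jacobson--Morozov dimensions of $\lambda$. In it, $v$ has degree $1$ and $x$ has degree $2$, so it splits the $C$-filtration of our point. In particular,
\begin{equation}\label{eqn:twofilt}
V^C_{\geq1}=V^D_{\geq1}\oplus\langle v_1,\dots,v_r\rangle.
\end{equation}

The weight filtration of $x$ is built from kernels and images of powers of $x$, so it varies algebraically on $\Oo$. This identifies $\Oo$ with an open subset of $Sp(V)\times^{P_D}(V^D_{\geq0}\oplus S^D_{\geq2})$, the \emph{$D$-chart}.

The vectors $v_j$ and $u_j$ have intrinsic meanings at every point of $\Oo$.
\begin{itemize}
\item In the $D$-chart, the subspaces $U_k=x^kV^D_{-2k}$ of $V^D_0$ are nondegenerate. Let $N_j$ be the orthogonal complement of $U_j$ in $U_{j-1}$; it has dimension $2n_{2j-1}$. Then $v_j$ is the component in $N_j$ of the class of $v$ in $V^D_0$.
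\item In the $C$-chart, $V^C_{1-2j}$ has odd dimension and carries the alternating form $\langle x^{2j-1}\cdot,\cdot\rangle$. Let $p_j$ be its vector of maximal sub-Pfaffians, which spans the kernel, and put $\pi_j=\langle v,x^{j-1}p_j\rangle$. At our point the kernel is spanned by $f_j$. So $\pi_j\neq0$ on $\Oo$, and $u_j=\pi_j^{-1}x^{j-1}p_j\in V^C_{-1}$.
\end{itemize}

Let $\cW\to\Oo$ be the vector bundle of triples $(v,x,w)$ with $w\in V^C_{\geq1}$. Define functions on it by $\gamma_j=\langle w,u_j\rangle$. By \eqref{eqn:twofilt} and equivariance,
\begin{equation}\label{eqn:gamma}
w\equiv\gamma_1v_1+\cdots+\gamma_rv_r\pmod{V^D_{\geq1}}
\end{equation}
everywhere on $\cW$.

In either chart, let $\mathrm{Pf}_i$ be the Pfaffian of $\langle x^i\cdot,\cdot\rangle$ on $V_{-i}$, when that space has even dimension. Put
\[
\varphi_C=\prod_{j=1}^r\pi_j^{m_{2j-1}}\,\mathrm{Pf}_{2j}^{\,m_{2j}},\qquad
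\varphi_D=\prod_{i\geq1}\mathrm{Pf}_i^{\,2n_i}.
\]
Define
\begin{align*}
I_C&=\vol(Sp(V)/P_C)\int|\varphi_C|\prod_j|1+t\gamma_j^2|^{n_{2j-1}-1}\,dv\,dx\,dw,\\
I_D&=\vol(Sp(V)/P_D)\int|\varphi_D|\prod_j|1+t\gamma_j^2|^{n_{2j-1}-1}\,dv\,dx\,d\gamma.
\end{align*}
The first integral is over $v,w\in V^C_1(\fo)$ and $x\in S^C_2(\fo)$. The second is over $v\in V^D_0(\fo)$, $x\in S^D_2(\fo)$, and those $\gamma\in F^r$ for which $\sum\gamma_jv_j\in V^D_0(\fo)$.

\begin{prop}\label{prop:charts}
$I_C=I_D$.
\end{prop}

\begin{proof}
The weights of $\fsp(V)$ are those of $S$ together with the doubles of those of $V$. So for either grading,
\[
\det\fsp(V)_{>0}-\det S_{\geq2}-2\det V_{\geq1}=\det S_1=\sum_{i\geq1}(\dim V_{i-1}-\dim V_{i+1})\det V_i.
\]
The right side is the character of $\varphi_C$ or of $\varphi_D$, respectively.

In the $C$-chart, $v$ and $w$ both range over $V_{\geq1}$. So $\varphi_C$ defines an invariant top form $\omega_C$ on $\cW$, as in \eqref{eqn:rao}. In the $D$-chart, $v$ ranges over $V_{\geq0}$, which has the same determinant as $V_{\geq1}$. By \eqref{eqn:gamma}, the fibre of $\cW$ is an extension of the trivial bundle with coordinates $\gamma_j$ by $V_{\geq1}$. So $\varphi_D$ also defines an invariant top form $\omega_D$ on $\cW$.

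Both forms are translation invariant along the fibres, so their ratio is an invariant function on the single orbit $\Oo$. It is therefore a nonzero constant. It is defined over $\F_2$, so it equals $1$.

Now integrate $\prod_j|1+t\gamma_j^2|^{n_{2j-1}-1}$ over the points of $\cW(F)$ at which $v$, $x$ and $w$ are all integral. In each chart the integrand depends only on the components of lowest degree. By \eqref{eqn:rao}, the result is $I_C$ in the $C$-chart and $I_D$ in the $D$-chart.
\end{proof}

\subsection{The symplectic integral}

\begin{prop}\label{prop:C}
$[2n]_0\,T(\lambda)Z_0(\lambda)Z_1(\lambda)=I_C$.
\end{prop}

\begin{proof}
The map $(y,z)\mapsto y^2+tz^2$ is an isomorphism of additive groups $\fo^2\to\fo$, so it preserves Haar measure. Hence a Haar-random symmetric matrix over $\fo$ can be written as
\[
A+vv^{\mathsf T}+t\,ww^{\mathsf T},
\]
with $A$ alternating and $A,v,w$ independent and Haar-random. This is Kato's splitting of $\fsp(V)$ \cite[\S4]{kato}; the second vector is needed because $F$ is not perfect.

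If $A$ has odd size and $p$ is its vector of maximal sub-Pfaffians, then
\[
\det(A+vv^{\mathsf T}+t\,ww^{\mathsf T})=(p^{\mathsf T}v)^2+t\,(p^{\mathsf T}w)^2.
\]
Indeed, the adjugate of $A$ is $pp^{\mathsf T}$, and the remaining terms of the expansion are determinants of alternating matrices of odd size.

An element of $S^C_2(\fo)$ consists of maps $V_{-i-2}\to V_{-i}$ for $i\geq0$ and an alternating form $A$ on $V_{-1}$. Together with $v,w\in V^C_1(\fo)$, it thus provides the data of Lemma \ref{lem:chain}. By the formula above, the determinant of the pullback $f_{2j-1}$ is $\pi_j^2(1+t\gamma_j^2)$. So $\prod\|f_i\|_{d_i}^{m_i}$ is the integrand of $I_C$. Apply Lemma \ref{lem:chain}, noting that the unimodular alternating forms on $L_0$ have volume $[d_0]/[Sp_{d_0}]$.
\end{proof}

\subsection{The orthogonal integral}

Let $\psi\colon F\to\{\pm1\}$ be the character obtained by taking the trace to $\F_2$ of the coefficient of $t^{-1}$. Then $\fo$ is its own annihilator.

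\begin{lem}\label{lem:gauss}
Let $Q$ be a nondegenerate quadratic form with polar form $B$, on a space of dimension $2m$. Give the space the measure which is self-dual for $\psi\circ B$. Then
\[
\int_F|t+\sigma^2|^{m-1}\left(\iint\psi\bigl(Q(z)+tQ(z')+\sigma B(z,z')\bigr)\,dz\,dz'\right)d\sigma
\]
equals $2$ if $Q$ is neutral, and $0$ otherwise. The inner integral is taken over any sufficiently large lattice.
\end{lem}

\begin{proof}
Put $\alpha=t+\sigma^2$. The argument of $\psi$ is $Q(z+\sigma z')+\alpha Q(z')$. So the inner integral is $|\alpha|^{-m}$ times the Weil index of $Q\perp\alpha Q$.

Write $Q$ as an orthogonal sum of multiples of norm forms of quadratic \'etale algebras. For such a norm form $\mathrm{N}$ and a scalar $c$, the form $c\mathrm{N}\perp\alpha c\mathrm{N}$ is similar to a quaternion norm form. Its Weil index is the norm residue symbol of $\alpha$ \cite[\S28]{weil}. Multiplying, we find that the Weil index of $Q\perp\alpha Q$ is $\chi(\alpha)$, where $\chi$ is the quadratic character of $F^\times$ attached to the discriminant algebra of $Q$. It remains to compute $\int_F\chi(t+\sigma^2)|t+\sigma^2|^{-1}d\sigma$.

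Squaring identifies $F(\sqrt t)^\times/F^\times=\mathbb{P}^1(F)$ with the compact group $F^\times/F^{\times2}$. In the coordinate $\sigma$, the measure $|t+\sigma^2|^{-1}d\sigma$ is a Haar measure on this group. The regions $|\sigma|<1$ and $|\sigma|\geq1$ each have mass $1$. The result follows, since $\chi$ is trivial exactly when $Q$ is neutral.
\end{proof}

\begin{prop}\label{prop:D}
$[2n]_0\,T(\lambda')\hZ_0(\lambda')Z_1(\lambda')=I_D$.
\end{prop}

\begin{proof}
Put $L=V^D_0(\fo)$. In characteristic $2$, a quadratic form is unimodular exactly when its polar form is a unimodular alternating form. The integral forms with polar form $\langle\cdot,\cdot\rangle$ are $Q=Q_0+\sum b_iy_i^2$, where $Q_0$ is one of them, the $y_i$ are coordinates on $L$, and $b_i\in\fo$. The integrand of $\hZ_0$ depends only on the polar form. So by Lemma \ref{lem:chain}, the left side of the proposition is
\[
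\vol(Sp(V)/P_D)\int_{S^D_2(\fo)}|\varphi_D(x)|\,\beta(x)\,dx,
\]
where $\beta(x)$ is $2^r$ times the probability that $Q$ is neutral on all of $U_0,\dots,U_{r-1}$. The Arf invariant is additive, so this is the same as being neutral on all of $N_1,\dots,N_r$.

Apply Lemma \ref{lem:gauss} to each $N_j$. Let $\Sigma$ be the operator which acts on $N_j$ by the scalar $\sigma_j$. Then $\beta(x)$ is the mean over $Q$ of
\[
\int_{F^r}\prod_j|t+\sigma_j^2|^{n_{2j-1}-1}\left(\iint\psi\bigl(Q(z)+tQ(z')+\langle\Sigma z,z'\rangle\bigr)\,dz\,dz'\right)d\sigma.
\]
The integral over $\sigma$ converges absolutely and uniformly in $Q$. For fixed $\sigma$, one large lattice serves for all $Q$. So we may take the mean over $Q$ first.

Averaging over $b_i$ forces $z_i^2+tz_i'^2\in\fo$. The two terms have valuations of opposite parity, so this says that $z,z'\in L$. For such vectors, $\psi(Q_0(z)+tQ_0(z'))=1$. Integrating over $z'$, we obtain
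\[
\beta(x)=\int_{F^r}\prod_j|t+\sigma_j^2|^{n_{2j-1}-1}\ \vol\{z\in L\mid\Sigma z\in L\}\,d\sigma.
\]
Substitute $v=\Sigma z$ and $\gamma_j=\sigma_j^{-1}$. Then
\[
z=\sum_j\gamma_jv_j,\qquad dz=\prod_j|\gamma_j|^{2n_{2j-1}}\,dv,\qquad d\sigma_j=|\gamma_j|^{-2}d\gamma_j.
\]
Therefore
\[
\beta(x)=\int_{F^r}\prod_j|1+t\gamma_j^2|^{n_{2j-1}-1}\ \vol\Bigl\{v\in L\Bigm|\sum\gamma_jv_j\in L\Bigr\}\,d\gamma,
\]
which gives $I_D$.
\end{proof}

Propositions \ref{prop:charts}, \ref{prop:C} and \ref{prop:D} show that the two rational functions in Theorem \ref{thm:char2} agree at all large powers of $2$. So they are equal, and Theorem \ref{thm:char2} is proved.

\section{Adding rows and columns}

From now on we regard the integrals as elements of $\Q(q)\subset\Q((q^{-1}))$, and take limits in the latter field. Write $[\infty]_1=\lim_m[m]_1$.

\begin{lem}\label{lem:limit}
Consider symmetric forms, or alternating forms in even dimensions. Let $\Phi$ be as in Section 4, depending only on the leading $k\times k$ block. As $N\to\infty$, the integral of $\Phi$ over the unimodular forms on $\fo^N$ tends to $[\infty]_1$ times its integral over all forms on $\fo^k$.
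\end{lem}

\begin{proof}
A random form of size $m$ over $\F_q$ is nondegenerate with probability $[m]_1$. Fix the leading block, and let $c$ be its corank modulo $t$. After splitting off the nondegenerate part of this block, we see that the whole form is unimodular with probability
\[
[N-k-c]_1\prod_{i=0}^{c-1}\bigl(1-q^{-(N-k-i)}\bigr).
\]
This is $[\infty]_1+O(q^{2k-N})$, uniformly in $q$. Since $0\leq\Phi\leq1$, the lemma follows.
\end{proof}

The alternating integrals are known. Hironaka and Sato \cite{hs} computed the spherical function of the unimodular alternating form: for alternating forms on $\fo^{2m}$,
\begin{equation}\label{eqn:hs}
\int_{\text{unimodular}}\prod_{k=1}^{m-1}\|f\|_{2k}^{s_k}\,df=(1-q^{-1})^m\prod_{i<j}\frac{1-q^{-(z_j-z_i+1)}}{1-q^{-(z_j-z_i-1)}},
\end{equation}
where $z_{k+1}-z_k=s_k+2$.

Given $\lambda$, let $\mathcal{Z}(\lambda)$ be the set of integers $z$ such that $c_{i+1}<z<c_i$ and $z\not\equiv c_i\pmod2$ for some paired index $i$. Let $A(\lambda)$ be the right side of \eqref{eqn:hs}, with the $z_i$ running through $\mathcal{Z}(\lambda)$ in increasing order. Then
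\begin{equation}\label{eqn:alt}
\begin{aligned}
Z_0(\lambda)&=A(\lambda)&&\text{in the symplectic case,}\\
Z_1(\lambda)&=A(\lambda)\prod_{z\in\mathcal{Z}(\lambda)}\bigl(1-q^{-(c_1-z)}\bigr)^{-1}&&\text{in the orthogonal case.}
\end{aligned}
\end{equation}
The first formula restates \eqref{eqn:hs}. For the second, adjoin the numbers $c_1+1,c_1+3,\dots,c_1+2h-1$ to $\mathcal{Z}(\lambda)$, let $h\to\infty$, and use Lemma \ref{lem:limit}.

\begin{prop}\label{prop:rows}
Let $N\geq\lambda_1$, and adjoin $2a$ parts equal to $N$ to $\lambda$. Let $c_i$ denote the columns before this is done.
\begin{enumerate}
\item $T(\lambda)$ is multiplied by the product of $[c_i]/[c_i+2a]$ over all $i\leq N$ with $i\equiv N\pmod2$.
\item If $N$ is paired, then $\Theta(\lambda)$ is multiplied by
\[
\prod_{i=1}^N\frac{[c_i]_{e_i}}{[c_i+2a]_{e_i}},\qquad e_i=c_i+N-i.
\]
The same holds for $\hTheta(\lambda)$ if $\lambda$ is $r$-admissible and $N=2r$.
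\end{enumerate}
\end{prop}

\begin{proof}
All our formulas involve only differences of columns. So the operation amounts to keeping $c_1,\dots,c_N$ and changing $c_{N+1}=c_{N+2}=\cdots$ from $0$ to $-2a$. In the $i$th factor of \eqref{eqn:T}, the terms involving these columns cancel in pairs, except for one term $1/[c_i-c_{N+1}]$ when $i\equiv N$. This proves (1).

For (2), the integral over symmetric or quadratic forms does not change, because $d_N=0$. The set $\mathcal{Z}(\lambda)$ acquires the elements $-1,-3,\dots,1-2a$. Among themselves they contribute $[2a]_1$ to $A(\lambda)$. Their interaction with an old element $z$ telescopes to $(1-q^{-z-2a})/(1-q^{-z})$. For a paired index $i\leq N$, the product of this over the $z$ between $c_{i+1}$ and $c_i$ is
\[
\frac{[c_i+2a]_e}{[c_i]_e}\cdot\frac{[c_{i+1}]_e}{[c_{i+1}+2a]_e},\qquad e=c_i+1.
\]
The first fraction combines with the factor from (1) to give the $i$th factor in (2). For $i<N$, the second fraction is the $(i+1)$th factor in (2). For $i=N$, it cancels $[2a]_1$. Finally, in the orthogonal case, the extra product in \eqref{eqn:alt} supplies the factor with $i=1$.
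\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in type $C$]
The case $r=0$ is that of the zero orbit, so assume $r\geq1$. Remove from $\lambda$ its $2a$ parts equal to $2r+1$, and call the result $\xi$. Then $\xi$ satisfies the hypotheses of Theorem \ref{thm:char2}, so $\Theta(\xi)=\hTheta(\xi')$. Moreover, $\lambda'$ is obtained from $\xi'$ by adjoining $2a$ parts equal to $2r$.

Let $c_i$ now denote the columns of $\xi$. By Proposition \ref{prop:rows}(2), $\hTheta(\lambda')/\hTheta(\xi')$ is
\begin{equation}\label{eqn:ratio}
\prod_{i=1}^{2r}\frac{[c_i]_i}{[c_i+2a]_i}.
\end{equation}
Here we have used that the $c_i$ are odd, so that $[c_i+1]_1=[c_i]_1$ and $[c_i-1]_0=[c_i]_0$. By the same proposition with $N=2r+1$, the ratio $\Theta(\lambda)/\Theta(\xi)$ is \eqref{eqn:ratio} divided by $[2a]_0$. This proves the first identity of \eqref{eqn:goal}.
\end{proof}

For type $B$, we first extract from Theorem \ref{thm:char2} a property of the symmetric integral alone.

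\begin{lem}\label{lem:spectator}
Let $\xi$ satisfy the hypotheses of Theorem \ref{thm:char2}, with columns $c_i$. Then
\[
Z_1(\xi)\prod_{i=1}^{2r}[c_i]_1^{(-1)^{i+1}}
\]
does not depend on the multiplicity of the largest part $2r$.
\end{lem}

\begin{proof}
Increase that multiplicity by $2a$. By Theorem \ref{thm:char2} and Proposition \ref{prop:rows}(2) applied to $\xi'$, the function $\Theta(\xi)$ is multiplied by \eqref{eqn:ratio}. By Proposition \ref{prop:rows}(1), $T(\xi)$ is multiplied by $\prod_{i\text{ even}}[c_i]/[c_i+2a]$. By \eqref{eqn:alt}, $Z_0(\xi)$ is unchanged. Divide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in type $B$]
Let $\lambda$ be reduced and antispecial, with largest odd part $2r-1$. Then $\lambda_1\leq2r$, the multiplicity $m_1$ is odd, and all other multiplicities are even.

Matrix inversion preserves the measure on unimodular symmetric matrices. Up to units, it exchanges the leading minor of size $k$ with the trailing minor of size $d_0-k$. Let $\xi$ be the symplectic partition in which $i$ has multiplicity $m_{2r+1-i}$ for $2\leq i\leq2r$, and $1$ has multiplicity $2h$. It satisfies the hypotheses of Theorem \ref{thm:char2}, and its $i$th column is $c_1-c_{2r+2-i}$ for $2\leq i\leq2r$. After inverting and reversing the basis, we see that $Z_0(\lambda)$ is the unimodular part of $Z_1(\xi)$. The remaining part is at most $q^{-h}$, so $Z_1(\xi)\to Z_0(\lambda)$ as $h\to\infty$.

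Lemma \ref{lem:spectator} therefore shows that
\[
Z_0(\lambda)\prod_{i=2}^{2r}[c_1-c_i]_1^{(-1)^{i+1}}
\]
does not depend on $m_1$. Let $m_1\to\infty$. The product tends to $[\infty]_1^{-1}$, and $Z_0(\lambda)$ tends to $[\infty]_1Z_1(\lambda')$ by Lemma \ref{lem:limit}. Hence
\[
\frac{Z_0(\lambda)}{Z_1(\lambda')}=\prod_{i=2}^{2r}[c_1-c_i]_1^{(-1)^i}.
\]
Since $\mathcal{Z}(\lambda)=\mathcal{Z}(\lambda')$ consists of odd numbers and $c_1$ is odd, \eqref{eqn:alt} and \eqref{eqn:T} give
\[
\frac{Z_1(\lambda)}{Z_0(\lambda')}=\frac1{[c_1]_0}\prod_{i=2}^{2r}[c_1-c_i]_0^{(-1)^i},\qquad
\frac{T(\lambda)}{T(\lambda')}=\prod_{i=2}^{2r}[c_1-c_i]^{(-1)^{i+1}}.
\]
The product of the three ratios is $1/[c_1]_0=1/[2a]_0$. This is the second identity of \eqref{eqn:goal}.
\end{proof}

We close with the non-special orbits that Theorem \ref{thm:main} does not reach. Their symmetric integrals involve minors of both odd and even size. The smallest are $(43^221^2)$ in $\fsp_{14}$ and $(4^232^21^2)$ in $\fso_{17}$.

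\begin{conj}
For every nilpotent orbit $\cO$ of type $B$ or $C$, there is a finite equivariant cover $\hC$ of a conjugacy class of $G^\vee$ such that $\Est(X(\cO))=\Est(X(\hC))$.
\end{conj}

Following \cite{wyllard}, one expects the two eigenspaces of the partner to be governed by the odd and the even columns of the core, respectively. This would require the symmetric integral to factor, up to explicit terms, into a contribution from the odd minors and one from the even minors. Lemma \ref{lem:spectator} is the case in which one of the two contributions is trivial. We have not proved the factorization in general, although Theorem \ref{thm:uniform} shows that it too may be tested in characteristic $2$.

\end{document}
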